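\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\RRx}{\RR\langle x\rangle}
\newcommand{\Sng}{\mathbb S_n^g}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title[Non-commutative curvature and degree]
{Curvature and Degree of Non-commutative Varieties
without a Minimum Degree Hypothesis}
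\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dym, Helton and McCullough bounded the degree of a symmetric
non-commutative polynomial $p$ by $2C_\pm+2$, where $C_\pm$ is the
signature of the curvature of its zero set, assuming that no nonzero
polynomial of smaller degree vanishes there. We remove this
assumption. If the least degree of a vanishing polynomial is
$\deg p-k$, then
$$\deg p\ \le\ 2C_\pm+2k+2,$$
and this bound is attained for every $k$ and every integer value of the
signature.

We also show that, at each matrix size beyond an explicit threshold and
off a set of large codimension, $k$ is the degree of a left factor of
$p$. For irreducible $p$ the original bound therefore holds at a single
generic point. In particular, an irreducible polynomial whose
positivity domain is convex near one boundary point, at one such matrix
size, is concave and has degree at most two.
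\end{abstract}

\maketitle

\section{Introduction}

In commuting variables the second fundamental form of a hypersurface
puts no limit on its degree: the curve $x_1^{2m}+x_2^{2m}=1$ is convex
for every $m$. Non-commutative (nc) polynomials behave differently.
Dym, Helton and McCullough \cite{DHM12} attached to a subset $\cS$ of
the zero set of a symmetric nc polynomial $p$ two numbers
$C_\pm(\cS)$. These count, per unit of matrix size, the directions of
either sign for the second fundamental form. They proved that
$\deg p\le 2C_\pm(\cS)+2$, provided that no nonzero polynomial of lower
degree vanishes on $\cS$.

This paper determines what happens without that proviso. Each unit by
which the degree of $p$ fails to be minimal costs at most two in the
bound, and this cannot be improved (Theorem \ref{thm:main}). Moreover,
at a generic point the degree can fail to be minimal only because $p$
factors (Theorem \ref{thm:point}).

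Subsections \ref{ss:polys} and \ref{ss:defs} contain the definitions
and Subsection \ref{ss:previous} reviews earlier work. The new results
are stated in Subsections \ref{ss:res1} and \ref{ss:res2}.

\subsection{NC polynomials}\label{ss:polys}
Let $\RRx$ be the free algebra on $x=(x_1,\dots,x_g)$. A word $w$ has
length $|w|$ and reversal $w^T$, and its coefficient in a polynomial $q$
is $q_w$. Throughout, $p$ is a polynomial of degree $d\ge1$ which is
{\bf symmetric}: $p_{w^T}=p_w$ for all $w$. It is {\bf irreducible} if
it is not a product of two nonconstant elements of $\RRx$.

We evaluate $p$ on the space $\Sng$ of $g$-tuples of real symmetric
$n\times n$ matrices, whose dimension is $D_n=gn(n+1)/2$. The first two
derivatives of $\tau\mapsto p(X+\tau H)$ at $0$ are written $p'(X)[H]$
and $p''(X)[H]$.

\subsubsection{Left quotients}
For a word $a$ and an integer $j\ge0$ put
$$
p^a=\sum_w p_{aw}\,w,\qquad U_j=\spn\{p^a:\ |a|\ge j\},\qquad U=U_0,
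\qquad r=\dim U_1 .
$$
The elements of $U_j$ have degree at most $d-j$. Also
$U=\RR p\oplus U_1$ and $U_d=\RR1$. The number $r$ is at most $d$ times
the number of terms of $p$. With $\alpha_j=1+g+\dots+g^j$ one also has
$r<2\alpha_{\lfloor d/2\rfloor}$, because $p^a$ has degree at most
$\lfloor d/2\rfloor$ once $|a|>\lfloor d/2\rfloor$.

\subsubsection{Hankel matrices}
Let $h^j_+$ and $h^j_-$ be the numbers of positive and negative
eigenvalues of the symmetric matrix
$$
\cH_j=\big[\,p_{ab^T}\,\big]_{j\le|a|,|b|\le d}\,.
$$
Apart from zero rows and columns and the order of the indices, $2\cH_1$
is the scalar middle matrix $\cZ$ of the Hessian used in
\cite{DHM07a,DHM12}. Thus $h^1_\pm$ are the numbers called
$\mu_\pm(\cZ)$ there.

\subsection{Basic definitions}\label{ss:defs}
Except for the defect, the following notions come from \cite{DHM12}.

\subsubsection{Varieties and curvature}
The {\bf variety} of $p$ is $\cV(p)=\bigcup_n\cV_n(p)$, where
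$\cV_n(p)$ consists of the pairs $(X,v)\in\Sng\times\RR^n$ with
$p(X)v=0$. Such a pair has the {\bf clamped tangent plane}
$$
\cT_p(X,v)=\{H\in\Sng:\ p'(X)[H]v=0\},
$$
and it is a {\bf full rank point} if $H\mapsto p'(X)[H]v$ maps onto
$\RR^n$.

The positive (negative) {\bf index} of a quadratic form is the largest
dimension of a subspace on which it is positive (negative) definite. We
write $c^n_\pm(X,v;p)$ for the indices of
$$
\cT_p(X,v)\ni H\mapsto\langle p''(X)[H]v,v\rangle .
$$
The variety has {\bf positive curvature} at $(X,v)$ if
$c^n_+(X,v;p)=0$.

\subsubsection{The signature}
A set $\cS=\bigcup_n\cS_n\subseteq\cV(p)$ {\bf respects direct sums} if
it contains $(X\oplus Y,v\oplus w)$ whenever it contains $(X,v)$ and
$(Y,w)$. The {\bf signature of the curvature} on such a set is
\begin{equation}\label{eq:C}
C_\pm(\cS)=\lim_{n\to\infty}\ \sup\Big\{\frac{c^n_\pm(X,v;p)}{n}:\
(X,v)\in\cS_n\Big\},
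\end{equation}
where $n$ runs through the sizes with $\cS_n\neq\emptyset$.

\subsubsection{Minimum degree and the defect}
A polynomial $q$, not necessarily symmetric, {\bf vanishes on} $\cS$ if
$q(X)v=0$ for all $(X,v)\in\cS$. We call $p$ a {\bf $k$-minimum degree
defining polynomial} for a nonempty set $\cS\subseteq\cV(p)$ if the
least degree of a nonzero polynomial vanishing on $\cS$ is $d-k$. Every
nonempty $\cS$ has exactly one such $k$.

Only polynomials in $U$ will matter. Let $K(\cS)$ be the space of
$q\in U$ which vanish on $\cS$. It contains $p$. The {\bf defect} of
$\cS$ is
$$
\kappa(\cS)=d-\min\{\deg q:\ 0\ne q\in K(\cS)\}.
$$
If $p$ is a $k$-minimum degree defining polynomial for $\cS$, then
$\kappa(\cS)\le k$. For a single point we write $K(X,v)$ and
$\kappa(X,v)$.

\subsection{Previous results}\label{ss:previous}
The inequality $d\le2h^1_\pm+2$ was proved in \cite{DHM07a}. The
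following geometric version of it is the result that we improve.

\begin{theorem}[{\cite[Theorem 1.4 and Section 7]{DHM12}}]\label{thm:old}
Let $\cS\subseteq\cV(p)$ respect direct sums, let
$\cS_1\neq\emptyset$, and let $p$ be a $0$-minimum degree defining
polynomial for $\cS$. Then $C_\pm(\cS)=h^1_\pm$ and
$d\le2C_\pm(\cS)+2$. If $C_+(\cS)=0$, then $p$ is concave.
\end{theorem}

We know of two earlier results for $k\ge1$. For $k=1$, positive
curvature and several further hypotheses, \cite{DHM07b} gives $d\le4$.
For general $k$, \cite[Remark 7.3]{DHM12} yields
$$
C_\pm(\cS)\ge h^1_\pm-g(\alpha_{d-1}-\alpha_{d-1-k}).
$$
For $g=1$ this implies the bound \eqref{eq:main} below. For $g\ge2$ and
$k\ge1$ the right side is negative, since the subtracted term exceeds
the size of $\cZ$.

Later work has concentrated on convexity. The paper \cite{DHM17} treats
matrix polynomials with convex level slices, under a hypothesis
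analogous to $k=0$. Helton, Klep, McCullough and Vol\v{c}i\v{c}
\cite[Theorem 1.5]{HKMV} replaced minimum degree by irreducibility. They
showed that an irreducible hermitian polynomial, positive at $0$, whose
positivity domain is proper and is convex at every matrix size, is
concave of degree at most two. Their proof rests on the irreducibility
of $\det p$ at large sizes \cite{HKV}. A version for symmetric
variables, with $p$ irreducible over $\CC$, is in \cite{Vo}. These
theorems do not address other signatures.

\subsection{Results I: Positive curvature}\label{ss:res1}
We first state what the main theorems say about positive curvature.

\begin{cor}\label{cor:positive}
\begin{enumerate}
\item[(a)] Let $p$ be a $k$-minimum degree defining polynomial for a
set $\cS\subseteq\cV(p)$ which respects direct sums. If $\cV(p)$ has
positive curvature at every point of $\cS$, then $d\le2k+2$.
\item[(b)] Let $p$ be irreducible and $n>r^2$. If $\cV(p)$ has positive
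curvature at all points of $\cV_n(p)$ near one full rank point, then $p$
is concave and $d\le2$.
\end{enumerate}
\end{cor}

The bounds $2$ and $4$ of \cite{DHM12} and \cite{DHM07b} are the first
two terms of the sequence in (a).

\subsection{Results II: Arbitrary signature}\label{ss:res2}
Here is the main theorem.

\begin{theorem}\label{thm:main}
Let $\cS$ be a nonempty subset of $\cV(p)$ which respects direct sums,
and let $k\ge\kappa(\cS)$ be an integer. (This holds if $p$ is a
$k$-minimum degree defining polynomial for $\cS$.)
\begin{enumerate}
\item[(A)] The limits \eqref{eq:C} exist and
\begin{equation}\label{eq:two-sided}
h^k_\pm-1\ \le\ C_\pm(\cS)\ \le\ h^0_\pm-1=h^1_\pm .
\end{equation}
Consequently
\begin{equation}\label{eq:main}
\deg p\ \le\ 2\,C_\pm(\cS)+2k+2 .
\end{equation}
\item[(B)] If $C_+(\cS)<1$, then
\begin{equation}\label{eq:squares}
p=q-\sum_i\phi_i^T\phi_i ,
\end{equation}
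where $\deg q\le2k+1$ and the $\phi_i$, if any, are homogeneous of
degree $k+1$. If $C_-(\cS)<1$, the same is true of $-p$.
\item[(C)] The bound \eqref{eq:main} is sharp. For all integers
$k,C\ge0$, the polynomial $x_2^kx_1x_2^k-x_2^{2C+2k+2}$ is a $k$-minimum
degree defining polynomial for a set $\cS$ of full rank points which
respects direct sums and has $\cS_1\ne\emptyset$ and $C_+(\cS)=C$.
\end{enumerate}
\end{theorem}

For $k=0$ the two sides of \eqref{eq:two-sided} agree and
\eqref{eq:squares} says that $p$ is concave, so Theorem \ref{thm:old} is
included. Proposition \ref{prop:formula} gives an exact formula for
$C_\pm(\cS)$ in all cases.

The second theorem works at one point and one matrix size, and it
identifies the defect.

\begin{theorem}\label{thm:point}
\begin{enumerate}
\item[(A)] If $(X,v)\in\cV_n(p)$ and $k=\kappa(X,v)$, then
\begin{equation}\label{eq:point}
n(h^k_\pm-1)-r^2\ \le\ c^n_\pm(X,v;p)\ \le\ n\,h^1_\pm .
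\end{equation}
\item[(B)] For each $n>r^2$ there is a closed semialgebraic set
$\cE_n\subset\Sng$, of codimension at least $n-r^2+2$, with the
following property. If $(X,v)\in\cV_n(p)$, $v\ne0$ and $X\notin\cE_n$,
then $p=bf$, where $f(X)v=0$, $\deg b=\kappa(X,v)$ and
\begin{equation}\label{eq:factor}
\deg f\ \le\ \deg b+2\Big\lceil\frac{c^n_\pm(X,v;p)}{n}\Big\rceil+2 .
\end{equation}
If $p$ is irreducible, then $b$ is constant and
$\lceil c^n_\pm(X,v;p)/n\rceil=h^1_\pm$.
\item[(C)] Let $p$ be irreducible. Let $\cO_n\subseteq\Sng$ be open
sets whose union $\cO$ is closed under direct sums, and let $\cS$ be the
set of full rank points $(X,v)$ with $X\in\cO$. If $\cS\ne\emptyset$,
then $C_\pm(\cS)=h^1_\pm$ and $\deg p\le2C_\pm(\cS)+2$.
\end{enumerate}
\end{theorem}

The one-point result \cite[Theorem 7.4]{DHM12} assumes that no nonzero
polynomial of degree less than $d$ vanishes at the point, and that
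$n>g\alpha_{d-1}(\alpha_{d-1}-1)/2$. For fixed $g\ge2$ that threshold
grows like $g^{2d}$, whereas $r^2<16g^d$.

\subsection{Reader's guide}
Section \ref{sec:examples} contains the examples behind Theorem
\ref{thm:main}(C). Section \ref{sec:hankel} expresses the Hessian
through an indefinite form on $U$, and Section \ref{sec:tangent}
estimates its indices on a tangent plane. Theorem \ref{thm:main} is
proved in Section \ref{sec:sums}, and Theorem \ref{thm:point} in Section
\ref{sec:generic}. Section \ref{sec:convex} passes to ordinary principal
curvatures and shows that the degree bound of \cite{HKMV} needs
convexity only in one ball at one matrix size.

The only outside results that we use are standard facts about
semialgebraic sets \cite{BCR}. Borrowed ideas are credited where they
occur.

\section{Examples}\label{sec:examples}

\begin{example}[Proof of Theorem \ref{thm:main}(C)]\label{ex:sharp}
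Let $g=2$ and put
$$
t=x_2,\qquad y=x_1-x_2^{2C+2},\qquad p=t^kyt^k,\qquad d=2C+2k+2 .
$$
The pair $y,t$ freely generates $\RRx$, and $X$ is determined by
$Y=y(X)$ and $T=X_2$, which may be any symmetric matrices. Let
$$
\cS=\{(X,v):\ T\succ0,\ Y\succeq0,\ v\ne0,\ YT^kv=0\}.
$$
This subset of $\cV(p)$ respects direct sums and contains the scalar
point $((1,1),1)$. Its points have full rank, because
$p'(X)[(H_1,0)]v=T^kH_1T^kv$.

\smallskip
{\it The minimum degree.} The polynomial $f=yt^k$ has degree $d-k$ and
vanishes on $\cS$. We show that every polynomial vanishing on $\cS$ is
a left multiple of $f$. The words in $y,t$ which do not end in $yt^k$
are the $t^j$ and the $wyt^j$ with $j\ne k$. So it suffices to find, for
each $L\ge k$, a point of $\cS$ at which the vectors
\begin{equation}\label{eq:vectors}
T^jv\quad(j\le L),\qquad w(Y,T)\,YT^jv\quad(j\le L,\ j\neq k,\ |w|\le L)
\end{equation}
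are linearly independent.

Let $T_0=\operatorname{diag}(1,\dots,L+1)$ and $v=(1,\dots,1)^T$, so
that $v,T_0v,\dots,T_0^Lv$ is a basis of $\RR^{L+1}$. Let $F$ have an
orthonormal basis $e_{j,w}$, where $0\le j\le L$, $j\ne k$, and $w$ is a
word in $y,t$ of length at most $L$. Let $S_y$ and $S_t$ send $e_{j,w}$
to $e_{j,yw}$ and $e_{j,tw}$ if $|w|<L$, and to $0$ if $|w|=L$. Define
$A:\RR^{L+1}\to F$ by $AT_0^kv=0$ and $AT_0^jv=e_{j,\emptyset}$ for
$j\ne k$. On $\RR^{L+1}\oplus F$ put
$$
Y=\begin{bmatrix}A^TA&A^T\\ A&3I+S_y+S_y^T\end{bmatrix},\qquad
T=\begin{bmatrix}T_0&0\\0&3I+S_t+S_t^T\end{bmatrix}.
$$
Since $S_y$ and $S_t$ are contractions, $Y\succeq0$ and $T\succ0$. Also
$YT^kv=0$. By induction on $|w|$, the vector $w(Y,T)YT^jv$ equals
$e_{j,w}$ modulo $\RR^{L+1}$ and the $e_{i,w'}$ with $|w'|<|w|$. Hence
the vectors \eqref{eq:vectors} are independent, and $p$ is a $k$-minimum
degree defining polynomial for $\cS$.

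\smallskip
{\it The curvature.} Let $(X,v)\in\cS_n$ and $H\in\cT_p(X,v)$. Put
$u=T^kv$ and $z=(t^k)'(X)[H]v$. Then $Yu=0$ and
$0=p'(X)[H]v=T^k(y'(X)[H]u+Yz)$, so $y'(X)[H]u=-Yz$. Therefore
\begin{align*}
\langle p''(X)[H]v,v\rangle
&=\langle y''(X)[H]u,u\rangle+4\langle y'(X)[H]u,z\rangle
+2\langle Yz,z\rangle\\
&=\langle y''(X)[H]u,u\rangle-2\langle Yz,z\rangle
\ \le\ \langle y''(X)[H]u,u\rangle .
\end{align*}
The nonzero part of the matrix $\cH_1$ of $y$ is an antidiagonal matrix
of size $2C+1$ with entries $-1$. It has $C$ positive eigenvalues. By
\eqref{eq:derivs} and Lemma \ref{lem:index} below, applied to $y$, the
form $\langle y''(X)[H]u,u\rangle$ has positive index at most $nC$. Thus
$C_+(\cS)\le C$, and \eqref{eq:main} gives equality. Replacing $p$ by
$-p$ exchanges $C_+$ and $C_-$.
\end{example}

\begin{example}
The polynomial $x_1-x_2^d$ is irreducible, since it is the image of
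$x_1$ under an automorphism of $\RRx$. For $d\ge4$ it has
$h^1_\pm\geq1$, while its Hessian vanishes at the full rank points
$(0,v)$, $v\ne0$. So the set $\cE_n$ in Theorem \ref{thm:point}(B)
cannot be omitted.
\end{example}

\section{The Hankel Form and the Hessian}\label{sec:hankel}

The construction in this section is the minimal realization of $p$ on
its space of left quotients, which goes back to Sch\"utzenberger and
Fliess; see \cite{BR}. Symmetric realizations were used to compute
Hessians in \cite{HMV}. The space $U_1$ plays the part of the chip space
of \cite{DHM17}.

\subsection{A bilinear form on $U$}
Define linear maps $\partial_1,\dots,\partial_g$ on $\RRx$ by
\begin{equation}\label{eq:partial}
q=q(0)+\sum_jx_j\,\partial_jq .
\end{equation}
Then $\partial_jp^a=p^{ax_j}$, so $\sum_j\partial_jU_i=U_{i+1}$.

\begin{lemma}\label{lem:form}
The rule $[p^a,p^b]=p_{ab^T}$ defines a nondegenerate symmetric bilinear
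form on $U$ with the following properties.
\begin{enumerate}
\item[(i)] $[q,p]=q(0)$ and $[\partial_jq,q']=[q,\partial_jq']$ for
$q,q'\in U$.
\item[(ii)] $U_j^\perp=\{q\in U:\deg q<j\}$. In particular
$[U_i,U_j]=0$ if $i+j>d$.
\item[(iii)] The indices of the form on $U_j$ are $h^j_\pm$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $p_{ab^T}=p_{ba^T}$ is the coefficient of $b^T$ in $p^a$, and
also that of $a^T$ in $p^b$. So the rule respects linear relations in
each argument, and $[q,p^b]=q_{b^T}$ for all $q\in U$. This gives
nondegeneracy, (ii), and the first part of (i). Both
$[\partial_jp^a,p^b]$ and $[p^a,\partial_jp^b]$ equal $p_{ax_jb^T}$.
Finally, $\cH_j$ is the Gram matrix of a spanning set of $U_j$.
\end{proof}

The next lemma extends the antidiagonal count of \cite{DHM07a} from
$\cH_1$ to all the $\cH_k$.

\begin{lemma}\label{lem:steps}
If $0\le2j<d$, then $h^j_\pm\ge h^{j+1}_\pm+1$. Consequently:
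\begin{enumerate}
\item[(i)] $h^k_\pm\ge d/2-k$ for all $k\ge0$, and $h^0_\pm=h^1_\pm+1$;
\item[(ii)] if $h^k_+\le1$, then $p$ has the form \eqref{eq:squares}.
\end{enumerate}
\end{lemma}

\begin{proof}
Write a word of length $d$ which occurs in $p$ as $ab^T$ with $|a|=j$.
Put $y=p^a\in U_j$ and $z=p^b\in U_{d-j}\subseteq U_{j+1}$. Then
$[y,z]\ne0$ and $[z,U_{j+1}]=0$. Let $P\subseteq U_{j+1}$ be a positive
or negative definite subspace. Subtracting an element of $P$ from $y$,
we may assume that $y\perp P$; this does not change $[y,z]$. Then
$y+\tau z\perp P$, and $[y+\tau z,y+\tau z]=[y,y]+2\tau[y,z]$ takes both
signs. So $P$ extends to a larger definite subspace of $U_j$.

Summing over the $j\ge k$ with $2j<d$ gives the inequality in (i). The
equality follows because $U_1$ has codimension one in $U$.

If $h^k_+\le1$, then $d\le2k+2$ by (i). If $d<2k+2$, take $q=p$. If
$d=2k+2$, then $h^{k+1}_+=0$, so $[p_{ab^T}]_{|a|=|b|=k+1}$ is negative
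semidefinite. Factoring this matrix writes the degree $d$ part of $p$ as
$-\sum\phi_i^T\phi_i$.
\end{proof}

\subsection{A formula for the Hessian}
Give $U\otimes\RR^n$ the form
$[u\otimes y,u'\otimes y']=[u,u']\langle y,y'\rangle$. We also regard
$\xi\in U\otimes\RR^n$ as a linear map from $U$ to $\RR^n$, by the rule
$(u\otimes y)(q)=[q,u]\,y$. Thus
$[\xi,q\otimes y]=\langle\xi(q),y\rangle$. For $X\in\Sng$ put
$$
N(X)=\sum_j\partial_j\otimes X_j,\qquad G(X)=(I-N(X))^{-1},\qquad
Q_X(\eta)=[G(X)\eta,\eta].
$$
The operator $N(X)$ is selfadjoint for $[\cdot,\cdot]$ and maps
$U_j\otimes\RR^n$ into $U_{j+1}\otimes\RR^n$. So it is nilpotent, and
$G(X)$ is selfadjoint and preserves each $U_j\otimes\RR^n$.

Given any $(X,v)\in\Sng\times\RR^n$, let $\gamma=G(X)(p\otimes v)$.
Since $\gamma=p\otimes v+N(X)\gamma$, Lemma \ref{lem:form}(i) gives
$\gamma(q)=q(0)v+\sum_jX_j\gamma(\partial_jq)$. By \eqref{eq:partial}
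and induction on the degree,
\begin{equation}\label{eq:gamma}
\gamma(q)=q(X)v\qquad(q\in U).
\end{equation}
The first two derivatives of $G$ in the direction $H$ are $GN(H)G$ and
$2GN(H)GN(H)G$. Differentiating $p(X)v=\big(G(X)(p\otimes v)\big)(p)$
therefore gives
\begin{equation}\label{eq:derivs}
\begin{split}
p'(X)[H]v&=\big(G(X)N(H)\gamma\big)(p),\\
\langle p'(X)[H]v,v\rangle&=[N(H)\gamma,\gamma],\\
\langle p''(X)[H]v,v\rangle&=2\,Q_X\big(N(H)\gamma\big).
\end{split}
\end{equation}
Note that $N(H)\gamma\in U_1\otimes\RR^n$.

For $j=1$, the following lemma and its proof by a square root are a form
of the congruence theorem for the middle matrix in \cite{DHM07a}.

\begin{lemma}\label{lem:index}
For every $X\in\Sng$, the indices of $Q_X$ on $U_j\otimes\RR^n$ are
$nh^j_\pm$.
\end{lemma}

\begin{proof}
Define $S=(I-N(X))^{-1/2}$ by the binomial series, which terminates.
Then $S$ is selfadjoint, $S^2=G(X)$, and $S$ maps $U_j\otimes\RR^n$
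bijectively onto itself. Hence $Q_X(\eta)=[S\eta,S\eta]$, and Lemma
\ref{lem:form}(iii) applies.
\end{proof}

\section{The Hessian on a Tangent Plane}\label{sec:tangent}

For a subspace $K\subseteq U$ and $X\in\Sng$ define
$$
W_K=\sum_j\partial_j(K^\perp)\subseteq U_1,\qquad
\cT(X,K)=\{\eta\in W_K\otimes\RR^n:\ (G(X)\eta)(p)=0\},
$$
and let $e_\pm(X,K)$ be the indices of $Q_X$ on $\cT(X,K)$. We first
show that these numbers approximate the $c^n_\pm$, and then estimate
them. We use repeatedly that restriction to a subspace of codimension
$c$ lowers an index by at most $c$.

\subsection{Comparison with the clamped tangent plane}
The next lemma is a variant of the CHSY Lemma of \cite{CHSY}. In it,
$E^\perp$ is the Euclidean orthogonal complement in $\RR^n$.

\begin{lemma}\label{lem:range}
Let $(X,v)\in\cV_n(p)$, $K=K(X,v)$ and $E=\{q(X)v:q\in U\}$. Let
$u_1,\dots,u_s$ be a basis of $K^\perp$. Then $s\le r$, and
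$\gamma=\sum_iu_i\otimes\gamma_i$ for a basis $\gamma_1,\dots,\gamma_s$
of $E$. Moreover
$$
W_K\otimes E^\perp\ \subseteq\ \{N(H)\gamma:\ H\in\Sng\}\ \subseteq\
W_K\otimes\RR^n .
$$
\end{lemma}

\begin{proof}
By \eqref{eq:gamma}, the map $\gamma$ has kernel $K$ and range $E$.
Hence $\gamma\in K^\perp\otimes\RR^n$ and $\dim E=s$. The $s$ vectors
$\gamma_i$ span a space containing $E$, so they form a basis of $E$. We
have $s\le r$ because $p\in K$. Now
$$
N(H)\gamma=\sum_{i,j}\partial_ju_i\otimes H_j\gamma_i ,
$$
which gives the second inclusion. Given $y_{ij}\in E^\perp$, let $Y_j$
send $\gamma_i$ to $y_{ij}$ and vanish on $E^\perp$. Then $Y_j^T$
vanishes on $E$, so the symmetric matrix $H_j=Y_j+Y_j^T$ sends
$\gamma_i$ to $y_{ij}$. This gives the first inclusion.
\end{proof}

\begin{proposition}\label{prop:compare}
If $(X,v)\in\cV_n(p)$ and $K=K(X,v)$, then
$$
e_\pm(X,K)-r^2\ \le\ c^n_\pm(X,v;p)\ \le\ e_\pm(X,K).
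$$
\end{proposition}

\begin{proof}
Let $R$ be the range of $H\mapsto N(H)\gamma$. By \eqref{eq:derivs},
this map sends $\cT_p(X,v)$ onto $R\cap\cT(X,K)$, and the numbers
$c^n_\pm(X,v;p)$ are the indices of $Q_X$ on that intersection. By Lemma
\ref{lem:range}, $R$ has codimension at most $s\dim W_K\le r^2$ in
$W_K\otimes\RR^n$.
\end{proof}

\subsection{The effect of relations of low degree}
The point of the next result is that relations of degree at least $d-k$
do not disturb the form on $U_k$, however many of them there are.

\begin{proposition}\label{prop:lower}
Let $0\le k\le d$, and suppose that the subspace $K\subseteq U$ contains
no nonzero polynomial of degree less than $d-k$. Then
\begin{equation}\label{eq:span}
W_K+U_{d-k+1}=U_1,
\end{equation}
and for every $X\in\Sng$,
$$
n(h^k_\pm-1)\ \le\ e_\pm(X,K)\ \le\ nh^1_\pm .
$$
\end{proposition}

\begin{proof}
By Lemma \ref{lem:form}(ii) the hypothesis says that
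$K\cap U_{d-k}^\perp=0$. Taking orthogonal complements gives
$K^\perp+U_{d-k}=U$. Applying each $\partial_j$ and summing gives
\eqref{eq:span}. The upper bound follows from $W_K\subseteq U_1$ and
Lemma \ref{lem:index}. For the lower bound there are three cases.

If $2k>d$, then $\cH_k=0$ and there is nothing to prove.

If $1\le k\le d/2$, then $U_{d-k+1}\subseteq U_k\subseteq U_1$, so
\eqref{eq:span} gives
$$
U_k=(W_K\cap U_k)+U_{d-k+1}.
$$
The operator $G(X)$ preserves $U_{d-k+1}\otimes\RR^n$, and
$[U_{d-k+1},U_k]=0$. Hence $U_{d-k+1}\otimes\RR^n$ lies in the radical
of the restriction of $Q_X$ to $U_k\otimes\RR^n$. It follows that $Q_X$
has the same indices on $(W_K\cap U_k)\otimes\RR^n$ as on
$U_k\otimes\RR^n$, namely $nh^k_\pm$. The condition $(G(X)\eta)(p)=0$
consists of $n$ linear equations, so $e_\pm(X,K)\ge nh^k_\pm-n$.

If $k=0$, then $W_K=U_1$ by \eqref{eq:span}. For $y\in\RR^n$ we have
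$G(X)(1\otimes y)=1\otimes y$ and $(1\otimes y)(p)=y$. Therefore
$$
U_1\otimes\RR^n=\cT(X,K)\oplus(1\otimes\RR^n).
$$
The second summand lies in the radical of $Q_X$ on $U_1\otimes\RR^n$,
because $[1,U_1]=0$. Thus $e_\pm(X,K)=nh^1_\pm=n(h^0_\pm-1)$.
\end{proof}

Propositions \ref{prop:compare} and \ref{prop:lower} together prove
Theorem \ref{thm:point}(A).

\section{Direct Sums and the Proof of Theorem \ref{thm:main}}
\label{sec:sums}

Three facts are immediate from the definitions:
\begin{gather}
K(X\oplus Y,v\oplus w)=K(X,v)\cap K(Y,w),\label{eq:Ksum}\\
e_\pm(X\oplus Y,K)=e_\pm(X,K)+e_\pm(Y,K),\label{eq:esum}\\
K\subseteq\widetilde K\ \Longrightarrow\
e_\pm(X,\widetilde K)\le e_\pm(X,K).\label{eq:mono}
\end{gather}

\begin{proposition}\label{prop:formula}
If $\cS\subseteq\cV(p)$ is nonempty and respects direct sums, then the
limits \eqref{eq:C} exist and
$$
C_\pm(\cS)=\sup\Big\{\frac{e_\pm(X,K(\cS))}{n}:\ n\ge1,\
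(X,v)\in\cS_n\Big\}.
$$
\end{proposition}

\begin{proof}
Put $K=K(\cS)$. By Proposition \ref{prop:compare} and \eqref{eq:mono},
no term of the sequence in \eqref{eq:C} exceeds the supremum above.

For the reverse estimate, choose $(Y,w)\in\cS$, say of size $m$, with
$\dim K(Y,w)$ as small as possible. By \eqref{eq:Ksum}, $K(Y,w)=K$. The
set $\mathcal N$ of sizes $n$ with $\cS_n\ne\emptyset$ is closed under
addition. So there is an $n_0\ge1$ such that $\mathcal N$ contains every
multiple of $\gcd\mathcal N$ which is at least $n_0$.

Fix $(X,v)\in\cS_t$. Every large $n\in\mathcal N$ can be written as
$n=jt+m+n'$ with $j\ge0$ and $n_0\le n'<n_0+t$, and then
$n'\in\mathcal N$. Let $(Z,u)\in\cS_n$ be the direct sum of $j$ copies
of $(X,v)$, one copy of $(Y,w)$ and a point of $\cS_{n'}$. Then
$K(Z,u)=K$. By Proposition \ref{prop:compare} and \eqref{eq:esum},
$$
c^n_\pm(Z,u;p)\ \ge\ j\,e_\pm(X,K)-r^2 .
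$$
Since $j/n\to1/t$, the lower limit of the sequence in \eqref{eq:C} is at
least $e_\pm(X,K)/t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:lower} to $K(\cS)$ and the integer
$\kappa(\cS)$, and note that $h^k_\pm\le h^{\kappa(\cS)}_\pm$. With
Proposition \ref{prop:formula} and Lemma \ref{lem:steps}(i), this gives
\eqref{eq:two-sided}. Since $h^k_\pm\ge d/2-k$, the bound
\eqref{eq:main} follows.

If $C_+(\cS)<1$, then the integer $h^k_+$ is at most $1$, and Lemma
\ref{lem:steps}(ii) gives \eqref{eq:squares}. The statement for $C_-$
follows on replacing $p$ by $-p$. Part (C) is Example \ref{ex:sharp}.
\end{proof}

\section{Factorization and the Proof of Theorem \ref{thm:point}}
\label{sec:generic}

Call a point $(X,v)\in\cV_n(p)$ {\bf exceptional} if $K=K(X,v)$
satisfies
$$
\dim W_K>\dim K^\perp .
$$
Let $\Omega_n$ be the set of exceptional points. It is semialgebraic, it
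contains no point with $v=0$, and it is invariant under multiplication
of $v$ by nonzero scalars.

\subsection{Points which are not exceptional}
The following count is in the spirit of the Schreier--Lewin formula for
one-sided ideals of a free algebra; see \cite{Co}.

\begin{lemma}\label{lem:principal}
Let $(X,v)\in\cV_n(p)\setminus\Omega_n$, and let $f$ be a nonzero
element of least degree in $K=K(X,v)$. Then $K\subseteq\RRx f$. In
particular $p=bf$ with $\deg b=\kappa(X,v)$.
\end{lemma}

\begin{proof}
Let $K'=\{q\in U:\ q(0)=0\text{ and }\partial_jq\in K\text{ for all }j\}$.
By \eqref{eq:partial}, $K'\subseteq K$. Since the $\partial_j$ are
selfadjoint,
$$
W_K^\perp=\{q\in U:\ \partial_jq\in K\text{ for all }j\}=\RR1\oplus K'.
$$
Therefore
$$
\dim K-\dim K'=\dim W_K-\dim K^\perp+1\le1 .
$$
By minimality of its degree, $f\notin K'$. Hence $K=\RR f\oplus K'$.

Let $0\ne q\in K$ and write $q=cf+q'$ with $c\in\RR$ and $q'\in K'$.
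Then $\deg q'\le\deg q$ and $q=cf+\sum_jx_j\partial_jq'$. Each
$\partial_jq'$ lies in $K$ and has smaller degree than $q$. Induction on
the degree gives $q\in\RRx f$.
\end{proof}

\subsection{The dimension of the exceptional set}
We use the following facts from \cite[Sections 2.8 and 9.3]{BCR}. If all
nonempty fibers of a semialgebraic map $\psi$ on a set $A$ have
dimension between $a$ and $a'$, then
$a\le\dim A-\dim\psi(A)\le a'$. Also, a semialgebraic set has the same
dimension as its closure.

\begin{lemma}\label{lem:dimension}
$\dim\Omega_n\le D_n-n+r^2-1$.
\end{lemma}

\begin{proof}
Let $\Omega_{n,s}$ be the part of $\Omega_n$ on which
$\dim K(X,v)^\perp=s$. There $s+1\le\dim W_K\le r$. Consider the
polynomial map
$$
\Omega_{n,s}\ni(X,v)\mapsto\gamma=G(X)(p\otimes v).
$$
By \eqref{eq:gamma}, each $\gamma$ in its image is a linear map of rank
$s$ from the $r$-dimensional space $U/\RR p$ to $\RR^n$. So the image
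has dimension at most $s(n+r-s)$.

The map $\gamma$ determines $v=\gamma(1)$, as well as its kernel $K$ and
its range $E$. Every $X$ in the fiber over $\gamma$ solves the affine
equation
$$
N(X)\gamma=\gamma-p\otimes v .
$$
By Lemma \ref{lem:range}, the linear map $H\mapsto N(H)\gamma$ has rank
at least $\dim(W_K\otimes E^\perp)\ge(s+1)(n-s)$. Hence
$$
\dim\Omega_{n,s}\le s(n+r-s)+D_n-(s+1)(n-s)=D_n-n+s(r+1).
$$
Finally, $s\le r-1$.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{thm:point}]
Part (A) was proved in Section \ref{sec:tangent}.

For (B), let $\cE_n$ be the closure of the projection of $\Omega_n$ to
$\Sng$. The nonempty fibers of this projection have dimension at least
one, since $v$ may be scaled. So $\dim\cE_n\le D_n-n+r^2-2$.

We prove the conclusions of (B) at every
$(X,v)\in\cV_n(p)\setminus\Omega_n$ with $v\ne0$. Lemma
\ref{lem:principal} gives $p=bf$ with $f(X)v=0$ and
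$k:=\deg b=\kappa(X,v)$. Since $n>r^2$, \eqref{eq:point} implies
\begin{equation}\label{eq:ceiling}
h^k_\pm-1\ \le\ \Big\lceil\frac{c^n_\pm(X,v;p)}{n}\Big\rceil\ \le\
h^1_\pm .
\end{equation}
Also $2h^k_\pm\ge d-2k=\deg f-\deg b$, and \eqref{eq:factor} follows. As
$v\ne0$, the factor $f$ is not constant. If $p$ is irreducible, then
$k=0$, and the two sides of \eqref{eq:ceiling} agree.

For (C), the set $\cS$ respects direct sums, as one sees by taking $H$
block diagonal. So $\cS_n\ne\emptyset$ for some $n>r^2$. Near a full
rank point, $\cV_n(p)$ is a manifold of dimension $D_n$ by the implicit
function theorem, and it consists of full rank points. These have
$v\ne0$. Since $\dim\Omega_n<D_n$, every neighborhood of a full rank
point in $\cV_n(p)$ contains a full rank point outside $\Omega_n$. By
the preceding paragraph such a point has defect $0$. Hence
$\kappa(\cS)=0$, and Theorem \ref{thm:main}(A) applies with $k=0$.
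\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:positive}]
In (a) we have $C_+(\cS)=0$, so \eqref{eq:main} applies. In (b), as just
shown, the neighborhood contains a point of defect $0$. There
\eqref{eq:ceiling} gives $h^0_+\le1$. Now apply Lemma
\ref{lem:steps}(ii) with $k=0$.
\end{proof}

\section{Principal Curvatures and Convex Sets}\label{sec:convex}

We finish with the ordinary geometry of hypersurfaces in the Euclidean
space $\Sng$. For $(X,v)\in\cV_n(p)$ define the linear functional
$$
\lambda(H)=\langle p'(X)[H]v,v\rangle .
$$

\begin{lemma}\label{lem:nonzero}
If $2\kappa(X,v)<d$, then $\lambda\ne0$.
\end{lemma}

\begin{proof}
Put $k=\kappa(X,v)$. By \eqref{eq:derivs}, in the notation of Lemma
\ref{lem:range},
$$
\lambda(H)=\sum_j\sum_{i,l}[\partial_ju_i,u_l]\,
\langle H_j\gamma_i,\gamma_l\rangle .
$$
The matrices $([\partial_ju_i,u_l])_{i,l}$ are symmetric. The matrices
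$(\langle H_j\gamma_i,\gamma_l\rangle)_{i,l}$ are arbitrary symmetric
matrices, because the $\gamma_i$ are independent. So $\lambda=0$ would
force $W_K\subseteq(K^\perp)^\perp=K$.

Let $a$ consist of the first $k+1$ letters of a word of length $d$ in
$p$. Then $p^a\in U_1$ has degree $d-k-1$. By \eqref{eq:span}, $p^a$
differs from an element of $W_K$ by a polynomial of degree at most
$k-1<d-k-1$. Thus $W_K$ contains a polynomial of degree $d-k-1$, whereas
$K$ does not.
\end{proof}

The curve argument in the next proof is adapted from
\cite[Section 2]{DHM07b}. Here no full rank assumption is made, and the
kernel of $p(X)$ may have any dimension.

\begin{proposition}\label{prop:principal}
Let $n>r^2$, and let $\Sigma\subset\Sng$ be a smooth hypersurface on
which $\det p$ vanishes. There is a dense open set
$\Sigma_0\subseteq\Sigma$, disjoint from $\cE_n$, with the following
property. Let $X\in\Sigma_0$ and $0\ne v\in\ker p(X)$, and suppose that
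$2\kappa(X,v)<d$. Then $\ker\lambda$ is the tangent space of $\Sigma$ at
$X$. With respect to the unit normal $\nu$ for which $\lambda(\nu)>0$,
the hypersurface has at least $c^n_+(X,v;p)$ negative and at least
$c^n_-(X,v;p)$ positive principal curvatures at $X$.

In particular, if $p$ is irreducible, then at every point of $\Sigma_0$
there are at least $n(d/2-1)-r^2$ principal curvatures of each sign.
\end{proposition}

\begin{proof}
Let $\Sigma_0$ consist of the points of $\Sigma\setminus\cE_n$ near
which $p$ has constant rank on $\Sigma$. It is open. It is dense because
rank is lower semicontinuous and $\dim\cE_n<\dim\Sigma$.

Let $X(\tau)$ be a smooth curve in $\Sigma$ with $X(0)=X$ and
$\dot X(0)=H$. Since the rank is constant, there is a smooth $v(\tau)$
with $v(0)=v$ and $p(X(\tau))v(\tau)=0$. Differentiating once and
pairing with $v$ gives $\lambda(H)=0$. As $\lambda\ne0$ by Lemma
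\ref{lem:nonzero}, the tangent space is $\ker\lambda$. It contains
$\cT_p(X,v)$.

Now let $H\in\cT_p(X,v)$. Differentiating twice and pairing with $v$
gives
$$
\langle p''(X)[H]v,v\rangle+\lambda(\ddot X(0))
+2\langle\dot v(0),p'(X)[H]v\rangle=0,
$$
and the last term is zero. The second fundamental form of $\Sigma$ in
the direction $H$ is the $\nu$-component of $\ddot X(0)$, which is
$$
\frac{\lambda(\ddot X(0))}{\lambda(\nu)}
=-\frac{\langle p''(X)[H]v,v\rangle}{\lambda(\nu)} .
$$
This proves the count. If $p$ is irreducible, then $\kappa(X,v)=0$ by
Theorem \ref{thm:point}(B), and the last assertion follows from
\eqref{eq:point} and Lemma \ref{lem:steps}(i).
\end{proof}

\begin{theorem}\label{thm:convex}
Fix $n>r^2$, and let $\cD$ be the closure of a connected component of
$\{X\in\Sng:p(X)\succ0\}$. Suppose that $\cD\cap B$ is convex for some
open ball $B$ centered at a boundary point of $\cD$.
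\begin{enumerate}
\item[(A)] For every $X$ in a dense open subset of $\partial\cD\cap B$
and every nonzero $v\in\ker p(X)$, there is a factorization $p=bf$ with
$f(X)v=0$ and $\deg f\le\deg b+2$.
\item[(B)] If $p$ is irreducible, then $p$ is concave and $\deg p\le2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The convex set $\cD\cap B$ has nonempty interior, so
$\partial\cD\cap B$ is a nonempty topological hypersurface. Being
semialgebraic, it has a dense open subset $\Sigma$ which is a smooth
hypersurface. We have $p\succeq0$ on $\cD$ and $\det p=0$ on
$\partial\cD$. Take $\Sigma_0$ from Proposition \ref{prop:principal}.
Let $X\in\Sigma_0$ and $0\ne v\in\ker p(X)$, and factor $p=bf$ by
Theorem \ref{thm:point}(B).

If $\deg f\le\deg b$, then (A) holds. Otherwise $2\kappa(X,v)<d$. Let
$\nu$ be the inward unit normal at $X$. Then
$\langle p(X+\tau\nu)v,v\rangle\ge0$ for small $\tau>0$, with equality
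at $\tau=0$. So $\lambda(\nu)\ge0$, and in fact $\lambda(\nu)>0$ because
$\nu\notin\ker\lambda$. By convexity no principal curvature with respect
to $\nu$ is negative. Hence $c^n_+(X,v;p)=0$, and \eqref{eq:factor}
gives (A).

If $p$ is irreducible, then $\deg b=0<\deg f$, so $c^n_+(X,v;p)=0$ and
therefore $h^1_+=0$. Thus $h^0_+=1$, and Lemma \ref{lem:steps}(ii) with
$k=0$ gives (B).
\end{proof}

\begin{remark}
The paper \cite{HKMV} works over $\CC$ with variables $z_j,z_j^*$.
Taking real and imaginary parts turns its hermitian polynomials into
polynomials $p\in\CC\langle x\rangle$ with $p_{w^T}=\overline{p_w}$,
evaluated on hermitian matrices. Theorem \ref{thm:convex} holds in that
setting too, with factorization taken in $\CC\langle x\rangle$. The
proof changes as follows.

The spaces $U_j$ are complex spans, $r=\dim_\CC U_1$, and
$[\cdot,\cdot]$ is a hermitian form, linear in its first argument.
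Replace $U\otimes\RR^n$ by $\overline U\otimes_\CC\CC^n$, where
$\overline U$ is the conjugate space. Keep the rule
$(u\otimes y)(q)=[q,u]y$, use the form
$[u\otimes y,u'\otimes y']=[u',u]\langle y,y'\rangle$, and replace
transposes by adjoints. Let $e_\pm$ denote indices over $\CC$. Then
Sections \ref{sec:hankel} and \ref{sec:tangent} and Lemmas
\ref{lem:principal} and \ref{lem:nonzero} are unchanged, except that
real dimensions are twice the complex ones. Thus Proposition
\ref{prop:compare} becomes $2(e_\pm-r^2)\le c^n_\pm\le2e_\pm$, and Lemma
\ref{lem:dimension} becomes $\dim\Omega_n\le gn^2-2(n-r^2+1)$. For
$n>r^2$ the set $\cE_n$ again has codimension at least two, and
$c^n_+=0$ again forces $h^k_+\le1$. These are the facts used in the
proof of Theorem \ref{thm:convex}.

So the degree and concavity conclusions of \cite[Theorem 1.5]{HKMV}
follow from convexity in a single ball at a single size $n>r^2$. Part
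(A) constrains the reducible case, in which convex positivity domains of
higher degree do occur \cite[Section 5]{HKMV}.
\end{remark}

\end{document}
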